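# General solution of the symmetry equation for two-dimensional Ultra-Toda mappings (Abelian case)

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetry equation of Leznov's UToda$(m_1,m_2)$ mappings is solved completely for all $m_1,m_2$. Near any constant solution, its formal solutions with constant-coefficient nonlocalities form the abelian Lie algebra $\mathbb C(z)/\mathbb C$. Those containing only repeated integrals correspond to Laurent polynomials, and the local ones are translations. The group of substitutions commuting with the mapping is also found, and the mapping is shown to act on exactly $2m_1m_2$ functions.

## 1. Introduction: the symmetry equation of Toda mappings and the completeness of their hierarchies

The infinite Toda chain

$$(\ln\theta_i)_{xy}=2\theta_i-\theta_{i+1}-\theta_{i-1}\tag{1.1}$$

can be solved for $\theta_{i+1}$. It therefore defines an invertible mapping $\varphi\to T(\varphi)$ on pairs of functions of $x,y$. An evolution system $\varphi_t=K(\varphi)$ is invariant under such a mapping exactly when $K$ satisfies the symmetry equation

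$$K(T(\varphi))=T'(\varphi)K(\varphi),\tag{1.2}$$

where $T'$ is the linearization of $T$. For the Toda chain an infinite sequence of solutions, the Davey–Stewartson hierarchy, was found in [3]. These solutions contain repeated integrals in $x$ or $y$.

In [1] Leznov introduced the chains UToda$(m_1,m_2)$, of which (1.1) is the case $(1,1)$. He integrated them with fixed ends, found one invariant system for UToda$(2,2)$, and left the solution of (1.2) as an open problem. In [2] he gave a recursion which produces two infinite sequences of invariant systems for any $m_1,m_2$.

Such sequences also come from the Toda lattice hierarchy [4] (see [5] for the case $(1,1)$), since a UToda chain is the zero curvature equation for one pair of its times. That hierarchy has further symmetries built from squared eigenfunctions [6]. All these works construct particular solutions of (1.2). We know of none which determines all solutions.

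Here the general solution is obtained. Call a solution of the chain a *background* if it is independent of $i,x,y$ and has $\theta\ne0$. A background determines a polynomial $a(z)$ of degree $m_1$ and a polynomial $b(z)$ in $z^{-1}$ of degree $m_2$, see (3.3). Let $g$ be the greatest common divisor of the exponents present in $a$ and $b$, and let $Z_g$ be the group of $g$-th roots of unity.

We consider formal series in the deviation from the background, without explicit dependence on $i,x,y$. Three classes $\mathcal L\subset\mathcal Q\subset\mathcal N$ are defined in Sections 3.1 and 4.1.

- $\mathcal L$ consists of local expressions.
- $\mathcal Q$ allows arbitrarily nested $\partial_x^{-1}$ and $\partial_y^{-1}$.
- $\mathcal N$ allows the inverse of every constant-coefficient differential-difference operator which is invertible on linear terms. This includes summation over the lattice.

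For all $m_1,m_2\ge1$ and every background we prove the following.

**(I)** *The chain is an invertible mapping $T$ of exactly $2m_1m_2$ independent functions.*

**(II)** *The solutions of (1.2) in $\mathcal N$ are pairwise commuting flows $K_f$, in linear bijection with the classes $f\in\mathbb C(z)/\mathbb C$. The flow $K_f$ lies in $\mathcal Q$ if and only if $f$ is a Laurent polynomial. The only local solutions are $c_1\varphi_x+c_2\varphi_y$. The last assertion also holds for all rational functions of $\varphi$ and its derivatives, with no regularity assumption.*

**(III)** *The nonconstant substitutions of class $\mathcal N$ which fix the background and commute with $T$ form the group $(\mathbb C(z)^*/\mathbb C^*)\rtimes Z_g$. Those of class $\mathcal Q$ are the powers of $T$ composed with $g$ point symmetries.*

The number of functions stated in [2] is $2^{m_1+m_2-1}$, which agrees with (I) only for $m_1,m_2\le2$. In (II) and (III) the new content is completeness. The flows and substitutions themselves are built by known means, namely squared eigenfunctions [6] and Darboux transformations [7]. We use the Gel'fand–Dikii symbolic representation in the form developed in [8]. The idea of extracting a functional equation from a three-wave resonance is due to Zakharov and Schulman [9], who applied it to integrals of motion.

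## 2. UToda$(m_1,m_2)$ chain as a mapping of $2m_1m_2$ functions

Put $m=m_1$, $l=m_2$ and $N=2ml$. The unknown functions are $\theta_i$, $p^s_i$ and $\bar p^s_i$, where $s\ge1$ is a label. We set $p^m=\bar p^l=1$, $p^s=0$ for $s>m$, and $\bar p^s=0$ for $s>l$. With $\Theta^r_i=\theta_i\cdots\theta_{i+r-1}$ the chain is

$$\begin{aligned}
(p^s_i)_y&=\sum_{r\ge1}\big(p^{s+r}_{i-r}\bar p^r_{i-r}\Theta^r_{i-r}-p^{s+r}_i\bar p^r_{i+s}\Theta^r_{i+s}\big),\\
(\bar p^s_i)_x&=\sum_{r\ge1}\big(\bar p^{s+r}_ip^r_{i+s}\Theta^r_{i+s}-\bar p^{s+r}_{i-r}p^r_{i-r}\Theta^r_{i-r}\big),\\
(\ln\theta_i)_{xy}&=\sigma_{i+1}-\sigma_i,\qquad
\sigma_i=\sum_{r\ge1}\big(p^r_{i-r}\bar p^r_{i-r}\Theta^r_{i-r}-p^r_i\bar p^r_i\Theta^r_i\big).
\end{aligned}\tag{2.1}$$

This is the last system of Section 5 of [1], with $x$ replaced by $-x$ and evident misprints corrected.

Introduce band matrices with the nonzero entries

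$$A_{ii}=\rho_i,\qquad A_{i,i+s}=p^s_i,\qquad B_{i+s,i}=\bar p^s_i\Theta^s_i,$$

and consider the equations

$$A_y-B_x+[A,B]=0,\qquad (\ln\theta_i)_x=\rho_{i+1}-\rho_i.\tag{2.2}$$

The entries above and below the diagonal give the first two lines of (2.1). The diagonal gives $(\rho_i)_y=\sigma_i$, and the third line follows.

As initial functions we take

$$\varphi=\Big(\,p^s_i\ \ (0\le i<l,\ s<m);\quad \bar p^s_{i-s}\ \ (l\le i<l+m,\ s<l);\quad \theta_0,\dots,\theta_{l+m-2};\quad \sigma_0\,\Big).\tag{2.3}$$

Their number is $l(m-1)+m(l-1)+(l+m-1)+1=N$. They determine the rows $0,\dots,l-1$ of $A$ outside the diagonal and the rows $l,\dots,l+m-1$ of $B$. The final functions are the same set with all lower indices raised by one.

Row $l$ of (2.2) reads, for $1\le j\le l+m-1$,

$$(A_{lj})_y-(B_{lj})_x+\sum_{r=0}^mA_{l,l+r}B_{l+r,j}-\sum_{r=1}^lB_{l,l-r}A_{l-r,j}=0.\tag{2.4}$$

Here $\rho$ occurs only through $(\rho_l)_y$ and $\rho_l-\rho_j$. We replace these by $\sigma_1+\sum_{i=1}^{l-1}(\ln\theta_i)_{xy}$ and $\sum_{i=j}^{l-1}(\ln\theta_i)_x$, and add the equation $\sigma_1=\sigma_0+(\ln\theta_0)_{xy}$. These $m+l$ equations together with their lattice translates are equivalent to (2.1). They are triangular in both directions.

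Suppose the initial functions are given. For $j=1,\dots,m-1$, equation (2.4) contains $p^j_l$ with coefficient $\Theta^l_j$, and its other unknowns are $p^r_l$ with $r<j$. This determines row $l$ of $A$ outside the diagonal. For $j\ge m$ the equation contains $B_{l+m,j}$ with coefficient $1$, and everything else is now known. This determines row $l+m$ of $B$, that is, $\theta_{l+m-1}$ and the new $\bar p^s$.

Suppose the final functions are given. For $j=l+m-r$, $r=1,\dots,l$, equation (2.4) contains $B_{l,l-r}$ with coefficient $-1$, and its other unknowns are $B_{l,l-r'}$ with $r'<r$. This determines row $l$ of $B$, and hence $\theta_0$ and $\sigma_0$. For $j<m$ the equation then gives $p^j_0$, whose coefficient is $-\Theta^l_0$.

Thus the solutions of (2.1) are the orbits of an invertible mapping $T$ of the unconstrained functions (2.3), which proves (I). Both $T$ and $T^{-1}$ are rational in the functions and their derivatives, and one divides only by $\theta$'s. In particular both are regular at every background, and every background is a fixed point.

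## 3. Linearized chain and its one- and two-wave solutions

### 3.1 Symbols

Fix a background. From now on $\varphi$ denotes the deviation of (2.3) from it.

Let $\mathcal R$ be the set of sequences $G=(G_0,G_1,\dots)$ with $G_0\in\mathbb C$. Here the symbol $G_n(k_1,v_1;\dots;k_n,v_n)$ is linear in each $v_j\in\mathbb C^N$, rational in the wave vectors $k_j=(\xi_j,\eta_j)$, and symmetric in the pairs $(k_j,v_j)$. It represents the coefficient of $\varepsilon_1\cdots\varepsilon_n$ in $G(\sum\varepsilon_jv_j)$, where the $\varepsilon_j$ commute and

$$\varepsilon_j^2=0,\qquad\partial_x\varepsilon_j=\xi_j\varepsilon_j,\qquad\partial_y\varepsilon_j=\eta_j\varepsilon_j .$$

By multilinearity $G$ can be evaluated on any sum $\sum_{I\ne\emptyset}v_I\prod_{j\in I}\varepsilon_j$, in which the term $I$ carries the wave vector $\sum_{j\in I}k_j$. Only disjoint sets contribute. Their wave vectors are independent, so no denominator vanishes.

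This defines products, $\partial_x$, $\partial_y$, substitution $G\circ S$ for $S_0=0$, and linearization $G'K$ for $K_0=0$, with the usual rules of calculus. We omit wave vectors when they are clear. A subscript $+$ on a ring means $G_0=0$. A sequence converges if each of its symbols stabilizes.

The local ring $\mathcal L$ consists of the elements with polynomial symbols. It contains the Taylor series of all analytic functions of $\varphi$ and finitely many derivatives. For $G\in\mathcal L$ the expression $G'K$ is defined also when $K_0\neq0$.

The shift $EG=G\circ T$ is an automorphism of $\mathcal R$ commuting with $\partial_x,\partial_y$. The symmetry equation is $EK=T'K$ for $K\in\mathcal R^N$.

### 3.2 Variations of the chain

Let $A,B$ satisfy (2.2), and let $M$ be any infinite matrix with $M_x=[A,M]$ and $M_y=[B,M]$. For example, one may take $M_{ij}=\psi_i\chi_j$, where

$$\psi_x=A\psi,\quad\psi_y=B\psi,\qquad\chi_x=-\chi A,\quad\chi_y=-\chi B.\tag{3.1}$$

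Write $M=M_++M_-$, with $M_+$ upper triangular and $M_-$ strictly lower triangular. *Then*

$$\delta A=-[A,M_-]_+,\qquad\delta B=[B,M_+]_-,\qquad\delta\ln\theta_i=M_{ii}-M_{i+1,i+1}\tag{3.2}$$

*solves the linearization of (2.2), and hence of (2.1).*

Indeed, the infinitesimal gauge transformation

$$\delta A=\partial_xM_--[A,M_-]=[A,M_+]-\partial_xM_+,$$

$$\delta B=\partial_yM_--[B,M_-]=[B,M_+]-\partial_yM_+$$

preserves zero curvature. All sums are finite because $A$ and $B$ are band matrices. Comparison of the two forms gives (3.2). It also shows that $\delta A$ occupies the diagonals $0,\dots,m-1$ and $\delta B$ the diagonals $-l,\dots,-1$. Finally, $\delta\rho_i=-(M_{ii})_x$ and $\delta\ln B_{i+l,i}=M_{ii}-M_{i+l,i+l}$. So the stated $\delta\theta_i$ preserves both $\bar p^l=1$ and the second equation (2.2).

By (3.2), each component of $\delta\varphi$ is a finite linear combination of entries of $M$. The coefficients are polynomials in $p,\bar p,\theta^{\pm1}$.

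### 3.3 One wave

Denote the background values by $\theta_*,p^s_*,\bar p^s_*$, take $\rho=0$ there, and put

$$a(z)=\sum_{s=1}^ma_sz^s,\qquad b(z)=\sum_{s=1}^lb_sz^{-s},\qquad a_s=p^s_*,\quad b_s=\bar p^s_*(\theta_*)^s.\tag{3.3}$$

On the background we may take $M_{ij}=\varepsilon\lambda^i\mu^{-j}$, where $\varepsilon$ has the wave vector $k(\lambda,\mu)$ given by

$$\xi=a(\lambda)-a(\mu),\qquad\eta=b(\lambda)-b(\mu),\qquad\tau=\lambda/\mu.\tag{3.4}$$

The points $(\xi,\eta,\tau)$ form the *dispersion surface*. Formula (3.2) gives $\delta\varphi=\varepsilon v(\lambda,\mu)$, where $v$ is a Laurent polynomial. A lattice shift multiplies $M$ by $\tau$, so

$$T_1(k)\,v(\lambda,\mu)=\tau\,v(\lambda,\mu).\tag{3.5}$$

Among the components of $v$ are

$$\delta\theta_0=\theta_*(1-\tau),\qquad\delta p^s_0=\sum_{r=s+1}^ma_r(1-\tau^r)\mu^{r-s}\quad(1\le s<m).\tag{3.6}$$

The following two facts are proved in the Appendix.

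**(a)** *For generic $k$ the equation $k(\lambda,\mu)=k$ has $N$ solutions, all simple, and their vectors $v(\lambda,\mu)$ form a basis. The eigenspace of $T_1(k)$ with eigenvalue $\lambda/\mu$ has the basis $v(\zeta\lambda,\zeta\mu)$, $\zeta\in Z_g$.*

**(b)** *For $n\ge2$ independent pairs $(\lambda_j,\mu_j)$, the functions $\sum\xi_j$, $\sum\eta_j$, $\prod\tau_j$ are algebraically independent. In particular the matrix $\tau_1\cdots\tau_n-T_1(\sum k_j)$ is invertible.*

### 3.4 Two waves

On the solution $\varphi=\varepsilon v(\lambda,\mu)$, equations (3.1) are satisfied by

$$\psi_i=z^ie^{a(z)x+b(z)y}\Big(1+\frac{\varepsilon\tau^i\mu}{z-\mu}\Big),\qquad
\chi_j=z^{-j}e^{-a(z)x-b(z)y}\Big(1-\frac{\varepsilon\tau^j\lambda}{z-\lambda}\Big).\tag{3.7}$$

For large $|z|$ these are the gauge transforms $(1+M_-)\psi$ and $\chi(1-M_-)$ of the background solutions, the sums being convergent geometric series. The identities to be checked are rational in $z$, so they hold for all $z$.

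Apply (3.2) on the solution $\varepsilon_1v(\lambda_1,\mu_1)$, using $\psi$ at $z=\lambda_2$ and $\chi$ at $z=\mu_2$. That is, take

$$M_{ij}=\varepsilon_2\lambda_2^i\mu_2^{-j}\Big(1+\frac{\varepsilon_1\tau_1^i\mu_1}{\lambda_2-\mu_1}-\frac{\varepsilon_1\tau_1^j\lambda_1}{\mu_2-\lambda_1}\Big).\tag{3.8}$$

We obtain a solution of the chain with $\varphi=\varepsilon_1v_1+\varepsilon_2v_2+\varepsilon_1\varepsilon_2w$, where $v_j=v(\lambda_j,\mu_j)$. The shift acts on it by $\varepsilon_j\to\tau_j\varepsilon_j$. With $k_{12}=k_1+k_2$, this means that

$$w=W(v_1,v_2):=\big(\tau_1\tau_2-T_1(k_{12})\big)^{-1}T_2(v_1,v_2).\tag{3.9}$$

The form $W$ is bilinear on the product of the two eigenspaces.

As a function of $\lambda_2\in\mathbb C^*$, the matrix (3.8) has a single pole, at $\lambda_2=\mu_1$. It is simple, with residue $\varepsilon_1\varepsilon_2\mu_1\lambda_1^i\mu_2^{-j}$. Therefore the residue of $w$ is $\mu_1v(\lambda_1,\mu_2)$. For $\zeta_1,\zeta_2,\omega\in Z_g$ it follows that

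$$\operatorname*{Res}_{\lambda_2=\omega\mu_1}W\big(v(\zeta_1\lambda_1,\zeta_1\mu_1),\,v(\zeta_2\lambda_2,\zeta_2\mu_2)\big)=\delta_{\zeta_1,\,\omega\zeta_2}\;\omega\mu_1\,v(\zeta_1\lambda_1,\zeta_2\mu_2).\tag{3.10}$$

## 4. Symmetry equation and its general solution

### 4.1 Classes of nonlocal functions

Call $P\in\mathbb C[\xi,\eta,\tau^{\pm1}]$ *admissible* if it does not vanish identically on the dispersion surface. *The operator $P(\partial_x,\partial_y,E)$ is then bijective on $\mathcal R_+$.*

Indeed, it preserves the filtration by degree. By (a), its action on symbols of degree $n$ is diagonal on products of eigenvectors, with eigenvalues $P(\sum k_j,\prod\tau_j)$. These are nonzero by admissibility when $n=1$, and by (b) when $n\ge2$.

Let $\mathcal N$ be the smallest subring of $\mathcal R$ which contains $\mathcal L$ and is closed under limits, under $\partial_x,\partial_y,E^{\pm1}$, and under all admissible $P^{-1}$ applied to elements without constant term. Define $\mathcal Q$ in the same way, allowing only the inverses $\partial_x^{-1}$ and $\partial_y^{-1}$. The linear symbol of an element of $\mathcal Q$ is a Laurent polynomial in $\xi,\eta$, since each of the operations preserves this property.

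*If $G\in\mathcal N$, then $G_2(v_1,v_2)$ has no pole along any hypersurface $\lambda_2=\omega\mu_1$, $\omega\in Z_g$.*

This is clear for local elements. It survives limits. It also survives products, because each pair $(\lambda_j,\mu_j)$ remains generic on the hypersurface. For $P=\sum P_r(\xi,\eta)\tau^r$ we have

$$(PG)_2(v_1,v_2)=P(k_{12},\tau_1\tau_2)\,G_2(v_1,v_2)+\sum_rP_r(k_{12})\,G_1(k_{12})\,(T^r)_2(v_1,v_2).$$

On the hypersurface, $(k_{12},\tau_1\tau_2)$ is the generic point of the dispersion surface with parameters $(\omega\lambda_1,\mu_2)$. Hence the last sum has no pole there, and an admissible $P$ does not vanish there. The property thus passes from $G$ to $PG$ and, for admissible $P$, from $PG$ to $G$.

### 4.2 Necessary conditions

Let $K\in\mathcal R^N$ solve $EK=T'K$.

*The constant term $K_0$ vanishes.* In degree zero the equation is $K_0=T_1(0)K_0$. So $K_0$ generates a solution of the linearized chain which is independent of $i,x,y$. In other words, it is tangent to the family of backgrounds. Denote differentiation along $K_0$ by a dot. In degree one the equation is

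$$K_1T_1-T_1K_1=\dot T_1.\tag{4.1}$$

By (a) we can move $\lambda,\mu$ together with the background so that $k$ stays fixed. Differentiation of (3.5) then gives $\dot\tau v=(\tau-T_1)(K_1v-\dot v)$. Since $T_1$ is diagonalizable, $\dot\tau=0$, that is, $\dot\lambda/\lambda=\dot\mu/\mu$. Eliminating this common value from $\dot\xi=\dot\eta=0$, we get

$$\big(\dot a(\lambda)-\dot a(\mu)\big)\big(\lambda b'(\lambda)-\mu b'(\mu)\big)=\big(\dot b(\lambda)-\dot b(\mu)\big)\big(\lambda a'(\lambda)-\mu a'(\mu)\big).$$

Here the dot on $a,b$ acts on their coefficients, and $\deg\dot a<m$ because $a_m=1$. The coefficient of $\lambda^m$ gives $\dot b=0$, and then $\dot a=0$. By (3.3), $K_0=0$.

*The linear term determines $K$.* If the lowest nonzero symbol of a solution had degree $n\ge2$, it would satisfy

$$\big(\tau_1\cdots\tau_n-T_1(\textstyle\sum k_j)\big)K_n(v_1,\dots,v_n)=0.\tag{4.2}$$

By (a) and (b) this forces $K_n=0$.

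*If $K\in\mathcal N^N$, there is a rational function $f$ such that*

$$K_1v(\lambda,\mu)=\big(f(\lambda)-f(\mu)\big)v(\lambda,\mu).\tag{4.3}$$

By (4.1), $K_1$ commutes with $T_1$. Hence, by (a),

$$K_1v(\lambda,\mu)=\sum_{\zeta\in Z_g}\Omega_\zeta(\lambda,\mu)\,v(\zeta\lambda,\zeta\mu)\tag{4.4}$$

with rational $\Omega_\zeta$. In degree two the symmetry equation is

$$\tau_1\tau_2K_2(v_1,v_2)+K_1T_2(v_1,v_2)=T_1K_2(v_1,v_2)+T_2(K_1v_1,v_2)+T_2(v_1,K_1v_2).$$

With (3.9) it becomes

$$K_2(v_1,v_2)=W(K_1v_1,v_2)+W(v_1,K_1v_2)-K_1(k_{12})W(v_1,v_2).\tag{4.5}$$

Take the residue at $\lambda_2=\omega\mu_1$. The left side has none, by Section 4.1. The matrix $K_1(k_{12})$ and the functions $\Omega_\zeta$ are regular there, because their arguments stay generic. So (3.10) gives

$$\Omega_\omega(\lambda_1,\mu_1)\,v(\omega\lambda_1,\mu_2)+\Omega_{1/\omega}(\omega\mu_1,\mu_2)\,v(\lambda_1,\mu_2/\omega)=\delta_{\omega,1}\,K_1v(\lambda_1,\mu_2).$$

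For $\omega\ne1$ the two vectors on the left are independent by (a), so $\Omega_\omega=0$. For $\omega=1$ there remains

$$\Omega_1(\lambda_1,\mu_1)+\Omega_1(\mu_1,\mu_2)=\Omega_1(\lambda_1,\mu_2).$$

Fixing a generic value $\mu_2=c$, we obtain (4.3) with $f(\lambda)=\Omega_1(\lambda,c)$.

For each $f$ there is thus at most one solution satisfying (4.3). We denote it by $K_f$. The Lie bracket of two such solutions is a solution with zero linear term, so all these flows commute.

### 4.3 Explicit form of the flows

We now show that every rational $f$ occurs. Put $\rho_i=\partial_y^{-1}\sigma_i\in\mathcal Q_+$. Since $\partial_y$ is injective on $\mathcal R_+$, equations (2.2) hold in $\mathcal Q$. We look for solutions of (3.1) in the form

$$\psi_i=z^ie^{a(z)x+b(z)y}E^iu,\qquad\chi_i=z^{-i}e^{-a(z)x-b(z)y}E^iu^*,$$

where $u$ and $u^*$ have constant term $1$. The equations for them are

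$$\begin{aligned}
(a(z)+\partial_x)u&=\sum_{s=0}^mz^sA_{0s}E^su,&(b(z)+\partial_y)u&=\sum_{s=1}^lz^{-s}B_{0,-s}E^{-s}u,\\
(a(z)-\partial_x)u^*&=\sum_{s=0}^mz^sA_{-s,0}E^{-s}u^*,\qquad&(b(z)-\partial_y)u^*&=\sum_{s=1}^lz^{-s}B_{s0}E^su^*.
\end{aligned}\tag{4.6}$$

Write the first line as $D_1u=D_2u=0$. By (2.2), the operators $D_1$ and $D_2$ commute.

Fix $z_0\in\mathbb C\cup\{\infty\}$, with local parameter $\kappa=z-z_0$ or $\kappa=1/z$. Put $D=D_1$ for finite $z_0$ and $D=D_2$ for $z_0=\infty$. Up to terms which raise the degree or the power of $\kappa$, the operator $D$ equals

$$\partial_x+a(z_0)-a(z_0E)\quad(z_0\ne\infty),\qquad\qquad\partial_y\quad(z_0=\infty).$$

Both are admissible, because on the dispersion surface they depend on $\mu$ when $\tau$ is fixed. So $D$ is inverted on $\mathcal N_+[[\kappa]]$ by a geometric series, and $u=1-D^{-1}D(1)$ solves $Du=0$.

Let $\tilde D$ be the other operator. Then $\tilde Du\in\mathcal N_+((\kappa))$ and $D\tilde Du=\tilde DDu=0$, so $\tilde Du=0$. The series $u^*$ is constructed in the same way. For $z_0=0$ and $z_0=\infty$ only $\partial_x^{-1}$ and $\partial_y^{-1}$ are used, so the coefficients lie in $\mathcal Q$.

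Substitute

$$M_{ij}=z^{i-j}(E^iu)(E^ju^*)$$

into (3.2), and call the resulting variation of $\varphi$ by $K(z)$. Since $M_{i+1,j+1}=EM_{ij}$, the variation of the final functions is $EK(z)$. Hence every coefficient of the Laurent series $K(z)$ solves the symmetry equation and, by Section 4.2, satisfies (4.3) for some $f$.

To find $f$, one component suffices. We have $\delta\ln\theta_0=(1-E)(uu^*)$. By uniqueness, the linear terms of $u,u^*$ on $v(\lambda,\mu)$ are those in (3.7). Comparing with (3.6), we find that the eigenvalue of the linear term of $K(z)$ is

$$\frac{\mu}{z-\mu}-\frac{\lambda}{z-\lambda}=z\Big(\frac1{\lambda-z}-\frac1{\mu-z}\Big).$$

Expansion at $z_0$ and at $\infty$ gives

$$\frac{K(z)}z=\sum_{r\ge0}(z-z_0)^r\,K_{(\lambda-z_0)^{-r-1}},\qquad\qquad K(z)=-\sum_{r\ge1}z^{-r}K_{\lambda^r}.\tag{4.7}$$

By partial fractions, $K_f$ exists in $\mathcal N$ for every rational $f$, and in $\mathcal Q$ for every Laurent polynomial $f$.

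For Laurent polynomials the flows are finite expressions. At infinity the coefficients of $z^{-r}$ in $u$ and $u^*$ are found from

$$u^{(r)}=\partial_y^{-1}\sum_s\big(B_{0,-s}E^{-s}-b_s\big)u^{(r-s)},\qquad u^{*(r)}=\partial_y^{-1}\sum_s\big(b_s-B_{s0}E^s\big)u^{*(r-s)},$$

starting from $u^{(0)}=u^{*(0)}=1$. For example, $K_\lambda$ gives

$$(\ln\theta_i)_t=\partial_y^{-1}(2-E-E^{-1})(\bar p^1_i\theta_i).$$

At zero one takes the factors $\exp(\pm\partial_x^{-1}\rho_0)$ out of $u$ and $u^*$. By (2.2) they contribute only monomials in $\theta^{\pm1}$ to (4.6) and to $M$, and a similar recursion with $\partial_x^{-1}$ remains.

### 4.4 Flows with repeated integrals and local flows

Let $K_f\in\mathcal Q^N$. Then $K_1$ is a Laurent polynomial in $k$. So its eigenvalue $f(\lambda)-f(\mu)$ is bounded as long as $k$ stays in a compact subset of $(\mathbb C^*)^2$. Letting $\lambda\to z_0\in\mathbb C^*$ with generic fixed $\mu$, we see that $f$ has no pole at $z_0$. Thus $f$ is a Laurent polynomial.

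Let $K_f$ be local. Now $f(\lambda)-f(\mu)$ is bounded whenever $k$ is bounded. For each $m$-th root of unity $\omega$, the equation $a(\lambda)=a(\mu)+1$ has a branch $\lambda\sim\omega\mu$ as $\mu\to\infty$. On it $k\to(1,0)$. If $f_dz^d$ is the top term of $f$ and $d\ge1$, then

$$f(\lambda)-f(\mu)\sim\frac dm f_d\,\mu^{d-m}\quad(\omega=1),\qquad f(\lambda)-f(\mu)\sim f_d(\omega^d-1)\mu^d\quad(\omega^d\ne1).$$

The first relation gives $d\le m$. The second, with primitive $\omega$, excludes $0<d<m$.

We have $K_a=\varphi_x$ and $K_b=\varphi_y$, since these solutions have the eigenvalues $\xi$ and $\eta$. After subtraction of a multiple of $a$, therefore, $f$ contains no positive powers. The same argument at $z=0$, with $b$ in place of $a$, removes the negative powers. Hence $K_f=c_1\varphi_x+c_2\varphi_y$.

Finally, let $K$ be any solution which is rational in $\varphi$ and its derivatives. Let $\mathcal O$ be the ring of such rational functions regular at the background. It is a unique factorization domain, and by Section 2 the shift $E$ is an automorphism of it.

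Let $\Pi$ be the finite set of primes of $\mathcal O$ occurring in the denominators of $K$. The denominators of $T'K$ contain only these primes, so $E\Pi=\Pi$. Their product $h$ therefore satisfies $Eh=ch$ with a unit $c$. If $\Pi$ were not empty, the lowest nonzero symbol of $h$ would have degree $n\ge1$ and would satisfy

$$(\tau_1\cdots\tau_n-c_0)\,h_n(v_1,\dots,v_n)=0.$$

This contradicts (a). So $K$ is regular at the background, and the preceding result applies. The proof of (II) is complete.

## 5. Substitutions commuting with the UToda$(m_1,m_2)$ mapping

Let $S\in\mathcal N_+^N$ be nonzero and satisfy $S\circ T=T\circ S$. As in (4.2), $S$ is determined by $S_1$. The matrix $S_1$ commutes with $T_1$, so it has the form (4.4). In place of (4.5) we now obtain

$$S_2(v_1,v_2)=W(S_1v_1,S_1v_2)-S_1(k_{12})W(v_1,v_2).$$

Taking residues by (3.10) and using (a), we get for all $\zeta,\omega\in Z_g$

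$$\Omega_{\omega\zeta}(\lambda_1,\mu_1)\,\Omega_\zeta(\omega\mu_1,\mu_2)=\delta_{\omega,1}\,\Omega_\zeta(\lambda_1,\mu_2).$$

The equations with $\omega\ne1$ show that only one $\Omega_\zeta$ is nonzero. The equation with $\omega=1$ then gives

$$S_1v(\lambda,\mu)=\frac{F(\lambda)}{F(\mu)}\,v(\zeta\lambda,\zeta\mu),\qquad F\in\mathbb C(z)^*/\mathbb C^*.\tag{5.1}$$

The pairs $(F,\zeta)$ compose by the law of the semidirect product.

The composition of two such substitutions again belongs to $\mathcal N$. Indeed, $G\to G\circ S$ maps $\mathcal L$ into $\mathcal N$ and commutes with all the operations defining $\mathcal N$. So it suffices to realize generators of the group and their inverses.

The mappings $T^{\pm1}$ give $(z^{\pm1},1)$. The point symmetry $J_\zeta$, which multiplies $A_{ij}$ and $B_{ij}$ by $\zeta^{i-j}$, fixes the background and gives $(1,\zeta)$.

For $z_0\in\mathbb C^*$, take the function $\psi$ of Section 4.3 at $z=z_0$. Let $\Gamma$ be the matrix with

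$$\Gamma_{i,i+1}=1,\qquad\Gamma_{ii}=-c_i,\qquad c_i=\psi_{i+1}/\psi_i.$$

Division with remainder shows that a band matrix annihilating $\psi$ is divisible by $\Gamma$ on the right. Therefore

$$\tilde A\Gamma=\Gamma_x+\Gamma A,\qquad\tilde B\Gamma=\Gamma_y+\Gamma B$$

define matrices $\tilde A,\tilde B$ of the same shape as $A,B$. They have zero curvature, since $\Gamma$ intertwines the two linear problems. The lowest diagonals give

$$\tilde\rho_i=\rho_i+(\ln c_i)_x,\qquad\tilde\theta_i=\theta_ic_{i+1}/c_i,$$

so all of (2.2) holds.

This Darboux transformation belongs to $\mathcal N$, commutes with the shift and fixes the background. By (3.7), the linear term of $\ln\tilde\theta_0$ is

$$(1-\tau)+\frac{(\tau-1)^2\mu}{z_0-\mu}=(1-\tau)\,\frac{\lambda-z_0}{\mu-z_0}.$$

Hence $F=z-z_0$.

For the transposed construction take $c_i=\chi_{i-1}/\chi_i$, so that $\chi\Gamma=0$. Define $\tilde A,\tilde B$ by $\Gamma\tilde A=A\Gamma-\Gamma_x$ and $\Gamma\tilde B=B\Gamma-\Gamma_y$. Then $\tilde\theta_i=\theta_ic_i/c_{i+1}$, and (3.7) gives $F=(z-z_0)^{-1}$. Together with $T^{\pm1}$ and the $J_\zeta$, these substitutions produce every pair $(F,\zeta)$.

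If $S$ belongs to $\mathcal Q$, compose it with $J_\zeta^{-1}$. Then $F(\lambda)/F(\mu)$ is an eigenvalue of a Laurent polynomial matrix. As in Section 4.4, $F$ has neither poles nor zeros in $\mathbb C^*$. So $F=z^n$ and $S=J_\zeta T^n$. This proves (III).

In particular, $T$ is not an $n$-th iterate, $n\ge2$, of any substitution in $\mathcal N_+^N$. Such a substitution would commute with $T$, and (5.1) would give $n\operatorname{ord}_0F=1$. This contrasts with the matrix Darboux–Toda mapping, which splits into simpler mappings [10].

## 6. Outlook

The classification rests on one property of the chain: the waves $(\lambda,\nu)$ and $(\nu,\mu)$ merge into the wave $(\lambda,\mu)$ with the nonzero amplitude (3.10). Constant-coefficient nonlocalities cannot produce a pole at this resonance. The linear term of an invariant flow must therefore be additive, and that of a commuting substitution multiplicative. As a result, a UToda mapping determines its hierarchy uniquely, with no Lax representation assumed for the flows.

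The results are formal. For Laurent polynomials $f$ the flows are finite expressions, but for other $f$ the convergence of the series has not been studied. Symmetries depending explicitly on $i,x,y$, such as the conformal ones, lie outside the classes considered.

For non-abelian and supersymmetric chains the amplitude (3.10) should become a matrix product, and one may expect a non-commutative algebra of solutions. The quantum problem raised in [1] is not treated here.

## 7. Appendix

We first prove (a). Bernstein's theorem [11] concerns two Laurent polynomials in two variables. If for no direction their truncations to the corresponding faces of the Newton polygons have a common zero in $(\mathbb C^*)^2$, then their common zeros in $(\mathbb C^*)^2$ are isolated. Their number, with multiplicities, is the mixed area of the polygons.

For $\xi\eta\ne0$ the Newton polygons of the first two equations (3.4) are $m\Delta$ and $-l\Delta$, where $\Delta$ is the standard triangle. They have no common outer edge normal, so one of the two truncations is always a monomial. The number of solutions is therefore

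$$\operatorname{Area}(m\Delta-l\Delta)-\operatorname{Area}(m\Delta)-\operatorname{Area}(l\Delta)=2ml.$$

For generic $k$ the solutions are simple, because a generic value of a dominant map is regular.

Next we show that $\mathbb C(\tau,\xi,\eta)=\mathbb C(\tau,\mu^g)$. We have

$$\xi=\sum_sa_s(\tau^s-1)\mu^s,\qquad\eta=\sum_sb_s(\tau^{-s}-1)\mu^{-s}.$$

By Lüroth's theorem these functions generate over $\mathbb C(\tau)$ a field $\mathbb C(\tau)(h)$, with $h$ rational in $\mu$. The only pole of $\xi$ is $\mu=\infty$, so the fibre of $h$ through $\infty$ is a single point. Considering $\eta$, we see that the same holds for the fibre through $0$.

After a Möbius transformation, therefore, $h=\mu^d$. Since $\xi$ and $\eta$ are functions of $\mu^d$, we have $d\mid g$. Since they are functions of $\mu^g$, we have $g\mid d$. Thus two solutions of $k(\lambda,\mu)=k$ have the same $\tau$ exactly when they differ by a common factor $\zeta\in Z_g$.

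For fixed generic $\tau$, the $m$ components (3.6) are polynomials in $\mu$ of exact degrees $0,1,\dots,m-1$. As $g\le m$, the Vandermonde determinant shows that the $g$ vectors $v(\zeta\lambda,\zeta\mu)$ are independent. Eigenvectors with different eigenvalues are independent as well. This gives $N$ independent eigenvectors and proves (a).

To prove (b), differentiate $(\sum\xi_j,\sum\eta_j,\ln\prod\tau_j)$ with respect to $\ln\lambda_1$, $\ln\lambda_2$ and $\ln\mu_1$. Up to sign we obtain the vectors $(za'(z),\,zb'(z),\,1)$ at $z=\lambda_1,\lambda_2,\mu_1$. The functions $za'$, $zb'$, $1$ are linearly independent, since they contain only positive, only negative and only zero powers of $z$ respectively. Hence the Jacobian has rank three at a generic point, which proves (b).
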